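\documentclass[11pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\def\A{{\mathbb A}}\def\C{{\mathbb C}}\def\D{{\mathbb D}}\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}
\def\cL{{\mathcal L}}\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}\def\cR{{\mathcal R}}
\def\ph{\varphi}\def\lt{\langle}\def\gt{\rangle}
\def\GL{{\rm GL}}\def\tr{\operatorname{tr}}\def\ie{\emph{i.e.}~}\def\cf{\emph{cf.}~}

\title{Vector bundles on the Archimedean Fargues-Fontaine curve}
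\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves the slope filtration theorem at the Archimedean place. We work on the curve obtained by Bambozzi, Ben-Bassat and Kremnizer by base change from $\F_1$ to $\C$, taken with its uncompleted structure sheaf. Every vector bundle on it has a Harder-Narasimhan filtration with real slopes, and the stable bundles are, up to a scalar, the irreducible real-analytic unitary cocycles over the map $t\mapsto t^p$ of the circle. We deduce a complex form of the theorem ``weakly admissible implies admissible'', the classification of the modules which are equivariant for all Frobenii, and a lower bound for Lyapunov exponents.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A large part of $p$-adic Hodge theory rests on one structure theorem. In the form due to Kedlaya (\cite{Ke1}, \cite{Ke2}) it says that a Frobenius module over the Robba ring has a canonical filtration whose graded pieces have, up to a twist, an integral structure. In the form due to Fargues and Fontaine \cite{FF} it describes the vector bundles on their curve and identifies the semistable ones of slope zero with Galois representations. Several Archimedean counterparts of this curve have been proposed. The best known is the twistor line (\cf \cite{Si}), which is not presented as a quotient by a Frobenius. Bambozzi, Ben-Bassat and Kremnizer \cite{BBK} observed that certain Fargues-Fontaine curves come from an object over $\F_1$, which therefore also has an Archimedean fiber with the same Frobenius $t\mapsto t^p$. They called the quotient the Archimedean Fargues-Fontaine curve, and left the study of its bundles and of its relation with Hodge theory for the future. More recently, Connes and Consani \cite{CC} obtained a complex Tate curve from geometry over $\F_1$, and Verjovsky \cite{Ve} studied the splitting of bundles on a solenoidal projective line, with no quotient by Frobenius. In the theory of Mahler equations the local structure has been studied at the origin (see for example \cite{FR}). We know of no slope theory at the unit circle.

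Our purpose is to show that the structure theorem holds on the Archimedean fiber, with the unitary group in the role of the integral matrices. In concrete terms the main result (Theorem \ref{thm:main}) is the following. Let $A(t)$ be any invertible holomorphic matrix on an annulus $r<|t|<1$, with no growth condition at the boundary. After increasing $r$ there is an invertible holomorphic matrix $U(t)$ such that
\[
U(t)^{-1}A(t)U(t^p)=\begin{pmatrix} e^{\mu_1}u_1(t)&*&*\\ &\ddots&*\\ 0&&e^{\mu_l}u_l(t)\end{pmatrix},\qquad \mu_1\ge\dots\ge\mu_l,
\]
where the $\mu_i$ are real and each block $u_i$ extends analytically across the unit circle and is \emph{unitary} on it. The filtration by distinct slopes is canonical, and the unitary loop attached to a polystable module is unique up to unitary gauge transformations. This is at once a complex form of Kedlaya's theorem and a theorem of Narasimhan-Seshadri type \cite{NS}. Together with \cite[Theorem 1.7.1]{Ke2}, it provides a Mahler system defined over a number field with a slope filtration at every place. The choice of the uncompleted structure sheaf matters: for the $\ell^1$-completion used in \cite{BBK} the theorem fails already in rank one (Remark \ref{rmk:completion}).

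The non-Archimedean proofs do not carry over. There is no ring of integers and no Dieudonn\'e-Manin classification, and the degrees are real, so that even the existence of a subobject of maximal slope is not formal. We use instead a transfer operator acting on a cone of degenerate Hermitian metrics, and we show that an eigenvector with the smallest eigenvalue cuts out a unitary quotient. Three classical ideas enter. The factorization theorem of Wiener and Masani \cite{WM}, which is the Dirichlet problem of \cite{Do} on a disk, produces approximate eigenvectors. A weighting device modelled on that of Patterson \cite{Pa} turns them into exact ones. Finally, the kernel of a limit of metrics is used to destabilize, as in the work of Uhlenbeck and Yau \cite{UY}. A correspondence in the same spirit for additive difference modules is due to Mochizuki \cite{Mo}.

The sections are arranged as follows. In section 1 we introduce the complex Robba ring, compare its Frobenius modules with the vector bundles on the curve, and define the degree. In section 2 we construct the eigenvectors of the transfer operator (Proposition \ref{prop:existence}). In section 3 we give a criterion for a module to be unitary (Proposition \ref{prop:criterion}). Section 4 contains the main theorem. It follows that the polystable bundles of slope zero are the representations of a compact group, whose group of components is, for $p$ prime, the tame Galois group of $\F_p((t))$ (Corollary \ref{cor:group}).

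The last section contains three applications. We show that polystable weakly admissible modules over $\C$ correspond bijectively to rational unitary loops with one singular point in the disk (Theorem \ref{thm:wa}). This is the Archimedean counterpart of the theorems of Colmez-Fontaine \cite{CF} and Kisin \cite{Ki}. We then consider the quotient by all Frobenii, also proposed in \cite{BBK}, and show that its modules are the representations of $\Q_+$ (Theorem \ref{thm:all}). We end by bounding the Lyapunov exponents of an analytic cocycle by its slopes. The classical facts that we use are collected in an appendix.

\begin{notation}
We use the following conventions.
\begin{itemize}
\item $p\ge2$ is a fixed integer, not necessarily prime. $\Q_+$ is the multiplicative group of positive rational numbers.
\item $\D$ is the open unit disk, with coordinate $t$, and $y=-\log|t|$. We write $S_y$ for the circle of radius $e^{-y}$, so that $S_0=S^1$, and $\A_\delta$ for the annulus $0<y<\delta$. The mean of $f$ on $S_y$ is $\lt f\gt_y$.
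\item $\ph(f)(t)=f(t^p)$. For a matrix function $A$ we put $A_k=A\,\ph(A)\cdots\ph^{k-1}(A)$.
\item $A^*$ is the conjugate transpose, $\|A\|$ is the operator norm, and $\le$ is the usual order on Hermitian matrices.
\item $C$ denotes constants independent of $y$. Estimates containing $Cy$ are meant for small $y$.
\end{itemize}
\end{notation}

\section{The curve and the complex Robba ring}

\begin{defn}
The \emph{complex Robba ring} is $\cR=\bigcup_{\delta>0}\cO(\A_\delta)$. A \emph{$\ph$-module} is a finite free $\cR$-module $M$ with an isomorphism $\ph^*M\to M$.
\end{defn}

Holomorphic vector bundles on an annulus are trivial, so we may regard $M$ as a germ of vector bundle. In a basis the Frobenius is $v\mapsto A\ph(v)$ with $A\in\GL_n(\cR)$, and a change of basis replaces $A$ by $U^{-1}A\ph(U)$. A morphism from $A$ to $A'$ is a matrix $f$ over $\cR$ with $fA=A'\ph(f)$. By a \emph{submodule} we always mean a $\ph$-stable subbundle. The kernel of a morphism is a submodule, and its image is contained in a unique submodule of the same rank.

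\begin{defn}
Let $Y=\varprojlim_{t\mapsto t^p}(\D\setminus\{0\})$, with the sheaf of functions which are locally holomorphic functions of one of the coordinates $t^{1/p^k}$. The \emph{Archimedean Fargues-Fontaine curve} is $X=Y/\ph^\Z$.
\end{defn}

The space $Y$ is the set of complex points of the $p$-perfect punctured open unit disk of \cite{BBK}. It contains the half-plane considered there as a dense leaf. Since $\ph$ is an automorphism of $Y$ which multiplies $y$ by $p$, the quotient $X$ is compact. It is the lamination that Sullivan \cite{Su} associates with the map $t\mapsto t^p$ of the circle.

\begin{prop}\label{prop:curve}
The category of $\ph$-modules is equivalent to the category of vector bundles on $X$.
\end{prop}
\begin{proof}
A $\ph$-module pulls back to a $\ph$-equivariant bundle on some $\{y<\delta\}\subset Y$, which is the same as a bundle on $X$. Consider a compact fundamental domain $\delta'/p\le y\le\delta'$. On it, a morphism $f$ between two such bundles is a function of a single coordinate $t^{1/p^k}$. The relation $f=A'\ph(f)A^{-1}$ shows first that this remains true for all smaller $y$, and then that $k$ can be lowered to $0$. So the functor is fully faithful.

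A bundle on $X$ is described on the fundamental domain by finitely many transition matrices and a gluing isomorphism along the boundary. By compactness these data come from a single level $k$. Gluing their successive pullbacks by $\ph$ gives a $\ph$-module in the variable $t^{1/p^k}$. Its pullback by $\ph^k$ is a $\ph$-module in the variable $t$ which defines the same bundle on $X$.
\end{proof}

\begin{defn}
The \emph{degree} of a $\ph$-module with matrix $A$ is
\[ \deg M=\lim_{y\to0}\lt\log|\det A|\gt_y, \]
and the \emph{slope} of $M\ne0$ is $\mu(M)=\deg M/\operatorname{rk}M$. We say that $M$ is \emph{semistable} (resp. \emph{stable}) if $\mu(N)\le\mu(M)$ (resp. $<$) for all submodules $0\ne N\subsetneq M$. It is \emph{polystable} if it is a direct sum of stable modules of the same slope.
\end{defn}

For a unit $g$ of $\cR$ the function $\lt\log|g|\gt_y$ is affine in $y$. Hence the limit exists and does not depend on the basis. The degree is additive in exact sequences. Our sign is the one used for vector bundles, which is opposite to that of \cite{Ke2}. The next lemma will be used repeatedly.

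\begin{lemma}\label{lem:convex}
Let $m$ be a convex function on $(0,\delta)$ such that $m(py)-m(y)\ge c-Cy$. Then $c\le0$. If $c=0$, the derivative of $m$ is bounded near $0$, and in particular $m$ has a finite limit at $0$.
\end{lemma}
\begin{proof}
By convexity the quotient $(m(py)-m(y))/(py-y)$ is bounded above as $y\to0$, whence $c\le0$. If $c=0$ it is also bounded below, and $m'$ is monotone.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $f:M\to M'$ be a morphism between modules of the same rank with $\det f\ne0$. Then $\deg M\le\deg M'$, with equality if and only if $f$ is an isomorphism.
\end{lemma}
\begin{proof}
The convex function $m(y)=\lt\log|\det f|\gt_y$ satisfies $m(py)-m(y)=\deg M-\deg M'+O(y)$, so Lemma \ref{lem:convex} applies. In the case of equality $m'$ is bounded. By Jensen's formula $\det f$ then has finitely many zeros near $S^1$, so it is a unit of $\cR$.
\end{proof}

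The usual formal consequences follow (\cf \cite{An}). An extension of semistable modules of slope $\mu$ is semistable, and a semistable module has no non-zero morphism to a semistable module of smaller slope. Hence there is at most one filtration with semistable quotients of strictly decreasing slopes.

\begin{lemma}\label{lem:constant}
Let $g$ be a meromorphic map from $\A_\delta$ to a space of matrices or to a Grassmannian. If $g(t)=\Phi(g(t^p))$ near $S^1$ for an automorphism $\Phi$ of the target, then $g$ is constant.
\end{lemma}
\begin{proof}
If $\zeta^{p^k}=1$ then $g(\zeta t)=g(t)$ near $S^1$, hence on all of $\A_\delta$. These roots of unity are dense in $S^1$.
\end{proof}

\begin{defn}
A \emph{unitary loop} is a real-analytic map $u:S^1\to{\rm U}(n)$. These form a subgroup $\Omega_n\subset\GL_n(\cR)$. A $\ph$-module is \emph{pure of slope $\mu$} if in some basis its matrix is $e^\mu u$ with $u\in\Omega_n$.
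\end{defn}

Notice that a unitary loop is holomorphic on a neighborhood of $S^1$, where it satisfies $\|u^{\pm1}\|\le e^{C|y|}$.

\section{Semi-metrics and the transfer operator}

\begin{defn}
A \emph{semi-metric} on an open set $V\subset\C$ is a function $h$ from $V$ to the positive semi-definite $n\times n$ matrices with the following property. On every simply connected domain $V'\Subset V$ one has $h=F^*F$, for a holomorphic map $F$ from $V'$ to the linear maps from $\C^n$ to some Hilbert space.
\end{defn}

Semi-metrics are real-analytic. They are stable under sums and under $h\mapsto f^*hf$ for holomorphic matrices $f$.

\begin{lemma}\label{lem:cone}
Let $h\ne0$ be a semi-metric on an annulus or on a disk.
\begin{enumerate}
\item The functions $\log\tr h$, $\log\det h$ and $\log(s^*hs)$, for $s$ a holomorphic vector, are subharmonic or identically $-\infty$.
\item There is a holomorphic subbundle $N$, called the \emph{kernel} of $h$, with $N_t\subset\ker h(t)$ for all $t$ and with equality outside a discrete set.
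\item Let $h_l$ be semi-metrics defined near the closed annulus $a\le y\le b$, with $\lt\tr h_l\gt_a$ and $\lt\tr h_l\gt_b$ bounded. Then a subsequence converges locally uniformly on $a<y<b$ to a semi-metric.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Locally these are the logarithms of the squared norms of the holomorphic Hilbert space valued functions $F$, $\bigwedge^nF$ and $Fs$.

(2) Locally $\ker h=\ker F$ is the common kernel of a family of holomorphic row vectors, finitely many of which attain the generic rank. The kernel sheaf of these is a subbundle, since the base is a Riemann surface. It agrees with $\ker h$ outside a discrete set, so the local subbundles glue.

(3) By convexity of the means and the sub-mean value inequality, the $h_l$ are locally bounded. So are the positive definite kernels $F_l(s)^*F_l(t)$ on $V'\times V'$, which are holomorphic in $(\bar s,t)$. By Montel's theorem a subsequence converges, and the limit is again of the form $F(s)^*F(t)$ by Proposition \ref{prop:classical}(3). A diagonal argument concludes.
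\end{proof}

\begin{defn}
The \emph{transfer operator} of a $\ph$-module $M$ with matrix $A$ is
\[ (\cL h)(w)=\frac1p\sum_{t^p=w}A(t)^*h(t)A(t). \]
A real number $\mu$ is an \emph{exponent} of $M$ if $\cL h=e^{2\mu}h$ for some non-zero semi-metric $h$ on some $\A_\delta$.
\end{defn}

If $A$ and the semi-metric $h$ are defined for $a<y<b$, then $\cL h$ is a semi-metric for $pa<y<pb$. The exponents do not depend on the basis, and an exponent of a quotient of $M$ is an exponent of $M$. Multiplying $A$ by $e^s$ adds $s$ to the slope and to all the exponents.

In the rest of this section $M\ne0$ and $A\in\GL_n(\cO(\A_\delta))$. We fix $0<y_0<\delta$ and put
\[ y_j=p^{-j}y_0\quad(j\ge-1),\qquad |h|_j=\lt\tr h\gt_{y_j},\qquad \Delta(h)=\log\frac{|h|_0}{|h|_1}. \]

\begin{lemma}\label{lem:estimates}
There are constants $c_j\ge1$ $(j\ge0)$ and $c\ge0$ such that, for every non-zero semi-metric $h$,
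\begin{equation}\label{eq:shift}
c_j^{-1}|h|_j\le|\cL h|_{j-1}\le c_j|h|_j
\end{equation}
if $h$ is defined near $S_{y_j}$, and
\begin{equation}\label{eq:contract}
\Delta(\cL h)\le\Delta(h)/p+c
\end{equation}
if $h$ is defined near $y_2\le y\le y_0$.
\end{lemma}
\begin{proof}
We have $\lt\tr\cL h\gt_{py}=\lt\tr A^*hA\gt_y$, which gives \eqref{eq:shift}. The function $\log\lt\tr h\gt_y$ is convex and $y_0-y_1=p(y_1-y_2)$. Hence $\log(|h|_1/|h|_2)\le\Delta(h)/p$, and \eqref{eq:contract} follows with $c=\log(c_1c_2)$.
\end{proof}

Put $K=c_1e^{2c}$. By \eqref{eq:shift},
\begin{equation}\label{eq:K}
\Delta(h)\le2c\quad\Longrightarrow\quad |h|_0\le K|\cL h|_0 .
\end{equation}
The next proposition is the key existence result.

\begin{prop}\label{prop:existence}
$M$ has an exponent $\mu\le\mu(M)$.
\end{prop}
\begin{proof}
We may assume $\deg M=0$, so that $\lt\log|\det A|\gt_y=\kappa y$ for a constant $\kappa$.

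\emph{Step 1: finite orbits.} For $k\ge1$, Proposition \ref{prop:classical}(2) gives a matrix $F^{(k)}$, holomorphic and invertible near the closed disk bounded by $S_{y_k}$, such that $F^{(k)}A_k$ is unitary on $S_{y_k}$. For $0\le i\le k$ put
\[ g_{k,i}=\cL^{k-i}\bigl(F^{(k)*}F^{(k)}\bigr). \]
This is a semi-metric near $y_i\le y\le y_{-1}$. With $j=k-i$ we have
\begin{equation}\label{eq:mass}
|g_{k,i}|_0=\bigl\lt\tr (F^{(k)}A_j)^*(F^{(k)}A_j)\bigr\gt_{y_j},
\end{equation}
and in particular $|g_{k,0}|_0=n$.

Since $\tr g_{k,k}$ is subharmonic on a disk, $\Delta(g_{k,k})\le0$. By \eqref{eq:contract} and descending induction, $\Delta(g_{k,i})\le2c$ for $1\le i\le k$. Then \eqref{eq:K} gives $|g_{k,i}|_0\le nK^i$.

For a lower bound, notice that $\lt\log|\det A_j|\gt_{y_j}=\kappa(y_1+\dots+y_j)$, while $\lt\log|\det F^{(k)}|\gt_y$ does not depend on $y$. Therefore
\[ \lt\log|\det F^{(k)}A_j|\gt_{y_j}=-\kappa(y_{j+1}+\dots+y_k)\ge-|\kappa|y_0 . \]
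The inequality of arithmetic and geometric means, applied in \eqref{eq:mass}, gives $|g_{k,i}|_0\ge\epsilon$ with $\epsilon=n\exp(-2|\kappa|y_0/n)$.

\emph{Step 2: an infinite orbit.} For fixed $i$, the numbers $|g_{k,i}|_i$ and $|g_{k,i}|_{-1}$ are bounded in $k$, by \eqref{eq:shift} and Step 1. By Lemma \ref{lem:cone}(3) and a diagonal argument we obtain semi-metrics $g_i$ on $y_i<y<y_{-1}$, for $i\ge1$, with
\[ \cL g_{i+1}=g_i,\qquad \epsilon\le a_i:=|g_i|_0\le nK^i . \]
Put $\rho=\limsup a_i^{1/i}$. Then $1\le\rho\le K$.

\emph{Step 3: an eigenvector.} For integers $m>l\ge2$ put
\[ w_i=\rho^{-i}e^{-|i-m|/l},\qquad Z=\sum_{i\ge1}w_ia_i<\infty . \]
Fix $l$. For infinitely many $m$ we have $w_ma_m\ge e^{-m/2l}$, whereas $\sum_{i\le l}w_ia_i=O(e^{-m/l})$ as $m\to\infty$. So we can choose $m$ such that
\begin{equation}\label{eq:tail}
\sum_{i\le l}w_ia_i\le Z/l .
\end{equation}
With this choice define
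\[ G_l=Z^{-1}\sum_{i>l}w_ig_i,\qquad E_l=Z^{-1}w_{l+1}g_l . \]
We have $e^{-1/l}\le\rho\, w_{i+1}/w_i\le e^{1/l}$. Together with \eqref{eq:shift}, this shows that for $i>j\ge0$ the three numbers $w_i|g_i|_j$, $w_{i+1}|g_i|_j$ and $w_{i-j}a_{i-j}$ agree up to factors which are bounded independently of $i$ and $l$. Hence $G_l$ is a semi-metric on $y_l<y<y_0$. Using \eqref{eq:tail} we also see that, for each fixed $j\ge1$ and $l\to\infty$, the number $|G_l|_j$ stays bounded above and away from zero, and $|E_l|_j\to0$.

So a subsequence of the $G_l$ converges on $\A_{y_1}$ to a semi-metric $h$, which is non-zero because $|h|_2>0$, and $E_l\to0$. Finally $\cL G_l-E_l=Z^{-1}\sum_{i>l}w_{i+1}g_i$, whence
\[ e^{-1/l}G_l\le\rho\,(\cL G_l-E_l)\le e^{1/l}G_l . \]
In the limit $\cL h=\rho^{-1}h$. Thus $-\frac12\log\rho\le0$ is an exponent.
\end{proof}

\begin{prop}\label{prop:smallest}
$M$ has a smallest exponent.
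\end{prop}
\begin{proof}
Let $\cL h=e^{2\mu}h$ with $h\ne0$. Applying $e^{-2\mu}\cL$ repeatedly extends $h$ to $\A_\delta$. We have $\Delta(\cL h)=\Delta(h)$, so \eqref{eq:contract} gives $\Delta(h)\le2c$, and \eqref{eq:K} gives $e^{2\mu}\ge K^{-1}$. Hence the exponents are bounded below.

Take a sequence of exponents converging to the infimum, with eigenvectors normalized by $|h|_0=1$. By \eqref{eq:shift}, each $|h|_j$ stays bounded above and away from zero along the sequence. Lemma \ref{lem:cone}(3) provides a non-zero limit on $\A_{y_0}$, which is an eigenvector for the infimum.
\end{proof}

\section{Unitary loops}

In this section we show how to recognize pure modules. We begin with two lemmata which do not involve the Frobenius.

\begin{lemma}\label{lem:reflection}
Let $W\in\GL_n(\cR)$ be such that $\lt\log^+\|W\|\gt_y$ and $\lt\log^+\|W^{-1}\|\gt_y$ tend to $0$ as $y\to0$. Then $W$ is a unitary loop.
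\end{lemma}
\begin{proof}
The function $v=\log^+\max(\|W\|,\|W^{-1}\|)$ is subharmonic. Fix a small $b>0$ and let $P_\eta$ be the Poisson integral of $v|_{S_\eta}$ on the disk bounded by $S_\eta$. By the maximum principle $v\le P_\eta+Cy$ for $\eta\le y\le b$, where $C=b^{-1}\max_{S_b}v$. As $\eta\to0$ we have $P_\eta\to0$ pointwise, so $v\le Cy$.

Hence $W$ and $W^{-1}$ are bounded near $S^1$, and their boundary values are unitary almost everywhere. Their Fourier coefficients of negative index decay exponentially, since both are holomorphic on an annulus. As $W^{-1}=W^*$ on $S^1$, the coefficients of $W$ of positive index decay exponentially too.
\end{proof}

\begin{lemma}\label{lem:normalize}
Let $h$ be a semi-metric on $\A_\delta$ with $\det h\not\equiv0$, and suppose that $m(y)=\lt\log\det h\gt_y$ has a finite limit $m_0$ at $0$. Then there is $U\in\GL_n(\cO(\D))$ such that
\[ U^*hU\le e^{Cy},\qquad \lim_{y\to0}\lt\log\det U^*hU\gt_y=0 . \]
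\end{lemma}
\begin{proof}
Call a circle $S_y$ good if $h$ is positive definite on it. All circles outside a discrete set are good. Choose good circles $S_a$, $S_b$ with $a<b$, and $\gamma$ with $\gamma^{-1}\le h\le\gamma$ on both. Choose an integer $r$ with $\gamma e^{-2rb}<\gamma^{-1}e^{-2ra}$, and put $\tilde h=|t|^{2r}h$.

For a good circle $S_\eta$ with $\eta<a$, Proposition \ref{prop:classical}(2) gives $U_\eta$, holomorphic and invertible near the disk bounded by $S_\eta$, with $U_\eta^*\tilde hU_\eta=1$ on $S_\eta$. Let $s=U_\eta v$ for a unit vector $v$, and let $\sigma=\max_{S_a}\|s\|^2$. The subharmonic function $s^*\tilde hs$ has maximum at least $\gamma^{-1}e^{-2ra}\sigma$ on $S_a$. On $S_b$ it is at most $\gamma e^{-2rb}\sigma$, because $s$ is holomorphic on the disk. So its maximum over $\eta\le y\le b$ is attained on $S_\eta$. We obtain
\[ U_\eta^*\tilde hU_\eta\le1\qquad\text{for }\eta\le y\le b . \]
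It follows that the $U_\eta$ are uniformly bounded on each good circle close to $S^1$, hence locally bounded on $\D$. Moreover $\log|\det U_\eta(0)|^2=2rn\eta-m(\eta)$ tends to $-m_0$. By the theorems of Montel and Hurwitz a subsequence converges, as $\eta\to0$, to some $U\in\GL_n(\cO(\D))$. It satisfies $U^*hU\le e^{2ry}$ and $\lt\log\det U^*hU\gt_y=m(y)-m_0$.
\end{proof}

\begin{cor}\label{cor:iwasawa}
$\GL_n(\cR)=\GL_n(\cO(\D))\cdot\Omega_n$.
\end{cor}
\begin{proof}
Given $V\in\GL_n(\cR)$, apply Lemma \ref{lem:normalize} to $h=(V^{-1})^*V^{-1}$. Then $W=V^{-1}U$ satisfies $\|W\|\le e^{Cy}$ and $\lt\log|\det W|\gt_y\to0$. Since $\|W^{-1}\|\le\|W\|^{n-1}/|\det W|$, Lemma \ref{lem:reflection} shows that $W\in\Omega_n$.
\end{proof}

\begin{prop}\label{prop:criterion}
Let $M$ be a $\ph$-module and $h\ne0$ a semi-metric with $\cL h\le e^{2\mu+Cy}h$. Then the kernel $N$ of $h$ is a submodule and $\mu(M/N)\le\mu$. If equality holds, $M/N$ is pure.
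\end{prop}
\begin{proof}
The inequality shows that $A(t)$ maps $N_{t^p}$ into $\ker h(t)$, which is $N_t$ outside a discrete set. So $N$ is a submodule. The semi-metric induced on $M/N$ satisfies the same inequality. We may thus assume that $\det h\not\equiv0$, and after scaling $A$ that $\mu=0$.

The function $m(y)=\lt\log\det h\gt_y$ is convex. Since $\log\det$ is concave on positive definite matrices,
\[ m(py)+Cy\ge\lt\log\det\cL h\gt_{py}\ge m(y)+2\lt\log|\det A|\gt_y=m(y)+2\deg M+O(y). \]
By Lemma \ref{lem:convex}, $\deg M\le0$.

Suppose that $\deg M=0$. Then $m$ has a finite limit at $0$. After the change of basis of Lemma \ref{lem:normalize} we have $h\le e^{Cy}$ and $m(y)\to0$. Let $B$ be either $h$ or $A^*hA$. Recalling that $\lt\tr A^*hA\gt_y=\lt\tr\cL h\gt_{py}$, we get in both cases
\[ \limsup_{y\to0}\lt\tr B\gt_y\le n,\qquad \lim_{y\to0}\lt\log\det B\gt_y=0 . \]
If $\lambda_i$ are the eigenvalues of $B$, the mean of the non-negative function $\sum_i(\lambda_i-1-\log\lambda_i)$ therefore tends to $0$. For each $\epsilon>0$ there is $C_\epsilon$ such that $|\log\lambda|\le\epsilon+C_\epsilon(\lambda-1-\log\lambda)$ for all $\lambda>0$. Hence $\lt\log^+\|B^{\pm1}\|\gt_y\to0$. Finally
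\[ \|A\|^2\le\|A^*hA\|\,\|h^{-1}\|,\qquad \|A^{-1}\|^2\le\|h\|\,\|(A^*hA)^{-1}\|, \]
so $A$ is a unitary loop by Lemma \ref{lem:reflection}.
\end{proof}

We also need to describe the morphisms between pure modules.

\begin{prop}\label{prop:hom}
Let $u$, $u'$ be unitary loops and $f$ a matrix over $\cR$ with $fu=u'\ph(f)$. Then $f$ extends holomorphically across $S^1$.
\end{prop}
\begin{proof}
Passing to the module of homomorphisms, we may consider a non-zero vector $v$ over $\cR$ with $v=u\ph(v)$. Lemma \ref{lem:convex}, applied to $\log\max_{S_y}\|v\|$, shows that $v$ is bounded near $S^1$, say by $\beta$. The operator
\[ (Tg)(w)=\frac1p\sum_{t^p=w}u(t)^{-1}g(t) \]
has norm at most $1$ on $L^1(S^1)$ and fixes the boundary value of $v$.

Fix $\epsilon>0$ such that $u^{\pm1}$ is holomorphic with $\|u^{\pm1}\|\le e^{C|y|}$ for $|y|<\epsilon$. Then $\|u_k^{-1}\|\le e^{C\epsilon}$ for $|y|<\epsilon p^{-k}$. Let $g(t)=v(rt)$ with $r<1$ close to $1$. For $k$ large, $T^kg$ is holomorphic on $|y|<\epsilon$ and bounded there by $e^{C\epsilon}\beta$. Moreover $\|T^kg-v\|_{L^1}\le\|g-v\|_{L^1}$, which tends to $0$ as $r\to1$. By Montel's theorem the boundary value of $v$ extends holomorphically to $|y|<\epsilon$.
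\end{proof}

For such an $f$ we write $f^\star(t)=f(1/\bar t)^*$. It equals $f^*$ on $S^1$, and it is a morphism from $u'$ to $u$.

\section{The slope filtration theorem}

Let $\mathbf U$ be the category of \emph{unitary cocycles}. Its objects are the unitary loops, and its morphisms are the real-analytic matrices $f$ on $S^1$ with $fu=u'\ph(f)$. We can now prove our main result.

\begin{thm}\label{thm:main}
Let $M$ be a non-zero $\ph$-module or, equivalently, a non-zero vector bundle on $X$.
\begin{enumerate}
\item There is a unique filtration $0=M_0\subset M_1\subset\dots\subset M_l=M$ by submodules whose quotients are semistable, with strictly decreasing slopes.
\item $M$ is polystable if and only if it is pure. It is semistable if and only if it is an iterated extension of pure modules of the same slope.
\item The functor $u\mapsto e^\mu u$ is an equivalence from $\mathbf U$ to the category of polystable modules of slope $\mu$. Two loops $u,u'\in\Omega_n$ define isomorphic modules if and only if $u'=w^{-1}u\,\ph(w)$ for some $w\in\Omega_n$.
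\item If $M$ is polystable with matrix $A$, there is $U\in\GL_n(\cO(\D))$ such that $e^{-\mu(M)}U^{-1}A\ph(U)$ is a unitary loop.
\end{enumerate}
\end{thm}
\begin{proof}
We first show that pure modules are polystable. Let $P$ have matrix $e^\mu u$ and let $f:N\to P$ be the inclusion of a non-zero submodule. The semi-metric $h=f^*f$ on $N$ is positive definite and satisfies $\cL h\le e^{2\mu+Cy}h$. By Proposition \ref{prop:criterion}, $\mu(N)\le\mu$, so $P$ is semistable. If $\mu(N)=\mu$ then $N$ is pure, and we choose a basis of $N$ which exhibits this. By Proposition \ref{prop:hom}, $f^\star f$ is an endomorphism of $N$. Its determinant is non-zero, because $f$ has full rank at almost all points of $S^1$. By Lemma \ref{lem:degree} it is an automorphism, so $N$ is a direct summand of $P$. A complement has slope $\mu$ and is again pure. By induction on the rank $P$ is polystable.

Now let $M$ be arbitrary. Let $\mu_*$ be its smallest exponent (Proposition \ref{prop:smallest}) and let $N$ be the kernel of a corresponding eigenvector. Every non-zero quotient $Q$ of $M$ has an exponent at most $\mu(Q)$ by Proposition \ref{prop:existence}, and this is an exponent of $M$. Hence
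\begin{equation}\label{eq:min}
\mu(Q)\ge\mu_*\qquad\text{for every non-zero quotient $Q$ of $M$.}
\end{equation}
On the other hand $\mu(M/N)\le\mu_*$ by Proposition \ref{prop:criterion}. So equality holds, and $M/N$ is pure of slope $\mu_*$. If $N/N'$ is a non-zero quotient of $N$, then \eqref{eq:min} for $M/N'$ gives $\mu(N/N')\ge\mu_*$. By induction on the rank we obtain a filtration of $M$ with pure quotients of non-increasing slopes.

Grouping together the quotients of equal slope gives (1). If $M$ is semistable all these slopes are equal, and if $M$ is stable the filtration has length one. This proves (2).

The first assertion of (3) follows from (2) and Proposition \ref{prop:hom}. If $f$ is an isomorphism from $u'$ to $u$ in $\mathbf U$, then so is the unitary loop $w=f(f^*f)^{-1/2}$. For (4), choose $V\in\GL_n(\cR)$ with $V^{-1}A\ph(V)=e^{\mu(M)}u$ and write $V=Uw$ as in Corollary \ref{cor:iwasawa}. Then $U^{-1}A\ph(U)=e^{\mu(M)}wu\,\ph(w)^{-1}$.
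\end{proof}

Since a tensor product of unitary loops is unitary, we obtain at once the following.

\begin{cor}
The tensor product of two semistable (resp. polystable) bundles on $X$ is semistable (resp. polystable).
\end{cor}

On a $p$-adic Fargues-Fontaine curve the semistable bundles of slope zero are the representations of a Galois group. The next corollary identifies the object which takes its place.

\begin{cor}\label{cor:group}
The polystable bundles of slope zero on $X$ form the category of finite-dimensional representations of a compact group $G$. The group $\pi_0(G)$ is the profinite completion of $\lt\sigma,\tau\mid\sigma\tau\sigma^{-1}=\tau^p\gt$. For $p$ prime this is the Galois group of the maximal tamely ramified extension of $\F_p((t))$.
\end{cor}
\begin{proof}
The category $\mathbf U$ is a symmetric tensor $*$-category with duals, direct sums and direct summands. Evaluation at $t=1$ is a tensor $*$-functor to Hilbert spaces. It is faithful, because for a morphism $f$ the function $\tr f^*f$ on $S^1$ is continuous and $\ph$-invariant, hence constant. Tannaka-Krein duality gives $G$.

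Let $H$ be a finite group. A tensor functor from the representations of $H$ to $\mathbf U$, applied to the algebra of functions on $H$, gives an $H$-torsor $T$ on $S^1$ with an isomorphism $\ph^*T\cong T$. Conversely, the bundles associated with such a torsor are unitary cocycles. These data are the $H$-torsors on the mapping torus of $\ph:S^1\to S^1$, whose fundamental group has the stated presentation. The last assertion is the usual presentation of the tame Galois group.
\end{proof}

The unitary structure is in general invisible in a given matrix, as the next example shows.

\begin{exa}\label{exa:stable}
Let $\lambda>1$ and $A=\left(\begin{smallmatrix}1&t^{-1}\\0&\lambda\end{smallmatrix}\right)$. The first basis vector spans a submodule of slope $0$, which is less than $\mu(M)=\frac12\log\lambda$. Any other submodule of rank one would be generically spanned by $(f,1)$, with $f$ meromorphic on some $\A_\delta$ and $\lambda f=\ph(f)+t^{-1}$. Iterating this equation shows that $f(\zeta t)-f(t)$ is a Laurent polynomial whenever $\zeta^{p^k}=1$. So the set of poles of $f$ is invariant under a dense group of rotations, and is therefore empty. The coefficient of $t^{-p^j}$ in $f$ is then $\lambda^{-j-1}$, which contradicts convergence. Hence $M$ is stable, and $A$ is equivalent to $\lambda^{1/2}$ times a unitary loop.
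\end{exa}

\begin{rmk}\label{rmk:completion}
A polystable bundle of slope zero carries a continuous metric on $X$ which is flat along the leaves, as in \cite{NS}. Indeed, since $u^*u=1+O(y)$, the matrices $(u_k^*u_k)(t^{1/p^k})$ converge locally uniformly on some $\{y<\delta\}\subset Y$ to a flat metric $h$ with $u^*hu=\ph(h)$.

This fails for the $\ell^1$-completed ring of \cite{BBK}. That ring contains $g=\sum_{k\ge1}k^{-3/2}t^{1/p^k}$, and $e^g$ defines a line bundle of degree zero. A flat metric on it would be $e^{2v}$, with $v$ continuous on $Y$, harmonic along the leaves, and $\ph(v)-v=\operatorname{Re}g$. The Fourier coefficient of $v$ of frequency $p^{-k}$ has the form $\alpha_ke^{-y/p^k}+\beta_ke^{y/p^k}$, and the equation gives $\alpha_{k+1}-\alpha_k=\frac12k^{-3/2}$ and $\beta_{k+1}=\beta_k$. At $y=1$ these coefficients equal a constant minus $k^{-1/2}+O(k^{-3/2})$, so they are not square summable.
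\end{rmk}

\section{Applications}

\subsection{Weakly admissible modules and Blaschke products}

We follow the strategy by which Berger \cite{Be} and Kisin \cite{Ki} deduced the theorem of Colmez and Fontaine from Kedlaya's theorem. As in \cite{GL}, we allow lattices in place of filtrations. Fix a point $t_0\in\D\setminus\{0\}$, which plays the role of the uniformizer. Let $\cO_0$ be the ring of holomorphic germs at $t_0$ and $K_0$ its field of fractions.

\begin{defn}
A \emph{Hodge-Pink module} is a finite-dimensional complex vector space $D$ with an automorphism $\Phi$ and an $\cO_0$-lattice $\Lambda\subset D\otimes K_0$. With $\Lambda_0=D\otimes\cO_0$ we put
\[ d_H(D)=\dim\frac{\Lambda}{\Lambda\cap\Lambda_0}-\dim\frac{\Lambda_0}{\Lambda\cap\Lambda_0},\qquad d_N(D)=\frac{\log|\det\Phi|}{\log|t_0|}. \]
We call $D$ \emph{weakly admissible} if $d_H(D)=d_N(D)$ and $d_H(D')\le d_N(D')$ for every $\Phi$-stable subspace $D'$ with the induced lattice. We call it \emph{polystable} if it is a direct sum of weakly admissible modules for which the inequality is strict on all proper non-zero $D'$.
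\end{defn}

A filtration on $D$ defines the lattice $\sum_i(t-t_0)^{-i}{\rm Fil}^iD\otimes\cO_0$, and in this case we recover the form of Fontaine's condition.

Let $\Sigma$ be the set of points $t_1\in\D$ with $t_1^{p^k}=t_0$ for some $k\ge0$. Let $\cM(D)$ be the vector bundle on $\D$ obtained from $D\otimes\cO$ by replacing its stalk at each such $t_1$ by $\Phi^k(\ph^k)^*\Lambda$. The map $\Phi:\ph^*\cM(D)\to\cM(D)$ is meromorphic, and it is an isomorphism outside $t_0$. We denote by $M(D)$ the resulting $\ph$-module over $\cR$.

\begin{defn}
A \emph{Breuil-Kisin loop} is a unitary loop which is a rational function of $t$, holomorphic and invertible on $\D\setminus\{t_0\}$.
\end{defn}

Up to a power of $(t-t_0)/(1-\bar t_0t)$, these are the finite matrix Blaschke products with all their zeros at $t_0$. For such a loop $u$ the limit
\begin{equation}\label{eq:dwork}
P=\lim_{k\to\infty}u_k\,u(0)^{-k}
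\end{equation}
exists near $0$, since consecutive terms differ by $O(C^k|t|^{p^k})$. It satisfies $P(0)=1$ and $u\ph(P)=Pu(0)$. This equation extends $P$ to a meromorphic matrix on $\D$, holomorphic and invertible outside $\Sigma$. We put
\[ D(u)=(\C^n,\ u(0),\ P^{-1}\cO_0^n). \]
From $P=u_k\,\ph^k(P)\,u(0)^{-k}$ we see that $P$ identifies $\cM(D(u))$ with the trivial bundle on $\D$ with Frobenius matrix $u$.

\begin{thm}\label{thm:wa}
\begin{enumerate}
\item The functor $D\mapsto M(D)$ is fully faithful. A non-zero $D$ is weakly admissible if and only if $M(D)$ is an iterated extension of pure modules of slope zero.
\item The map $u\mapsto D(u)$ induces a bijection between the Breuil-Kisin loops of rank $n$ up to conjugation by ${\rm U}(n)$ and the isomorphism classes of polystable Hodge-Pink modules of dimension $n$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) A morphism $M(D)\to M(D')$ is a meromorphic matrix which intertwines $\Phi$ and $\Phi'$. It is constant by Lemma \ref{lem:constant}. It respects the stalks at the points of $\Sigma$ close to $S^1$, so it respects the lattices. The same lemma, applied to a Grassmannian, shows that the submodules of $M(D)$ are the $M(D')$ for the $\Phi$-stable subspaces $D'$.

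Let $A$ be the Frobenius matrix in a basis of $\cM(D)$ over $\D$. Then $\det A(0)=\det\Phi$, and $\det A$ has order $d_H(D)$ at $t_0$ and no other zero or pole. Jensen's formula gives
\[ \deg M(D)=\bigl(d_H(D)-d_N(D)\bigr)\log|t_0|^{-1}. \]
So $D$ is weakly admissible (resp. polystable) if and only if $M(D)$ is semistable (resp. polystable) of slope zero. We conclude by Theorem \ref{thm:main}(2).

(2) Since $M(D(u))$ is pure, $D(u)$ is polystable. Conversely, let $D$ be polystable. By Theorem \ref{thm:main}(4), $\cM(D)$ has a basis over $\D$ in which the Frobenius matrix is a unitary loop $u$. It is meromorphic on $\D$, hence rational by reflection, and it is a Breuil-Kisin loop. Then $M(D(u))\cong M(D)$, so $D(u)\cong D$ by (1).

Finally, an isomorphism $D(u)\cong D(u')$ gives $U\in\GL_n(\cO(\D))$ with $Uu=u'\ph(U)$. By Proposition \ref{prop:hom}, $U$ and $U^{-1}$ extend across $S^1$. The endomorphism $U^\star U$ comes from an endomorphism of $D(u)$ by (1), so it is holomorphic on $\D$. Being Hermitian on $S^1$, it is constant. The isomorphism $U(U^\star U)^{-1/2}$ is then holomorphic and invertible on the closed disk and unitary on $S^1$. By reflection and Liouville's theorem it is a constant unitary matrix, which conjugates $u$ to $u'$.
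\end{proof}

\subsection{The quotient by all Frobenii}

For $r\in\Q_+$ write $\ph_r(f)(t)=f(t^r)$. This defines an action of $\Q_+$ on the union $\cR_\Q$ of the Robba rings in the variables $t^{1/N}$. The analogue of the next theorem for rational coefficients is due to Sch\"afke and Singer \cite{SS}, and the one for formal Puiseux series can be found in \cite{dSG}.

\begin{thm}\label{thm:all}
Let $p,q\ge2$ be coprime and let $A,B\in\GL_n(\cR)$ satisfy $A\ph_p(B)=B\ph_q(A)$. After a substitution $t\mapsto t^N$, there is $U\in\GL_n(\cR)$ such that $U^{-1}A\ph_p(U)$ and $U^{-1}B\ph_q(U)$ are constant.

Consequently, $V\mapsto V\otimes\cR_\Q$ is an equivalence from the finite-dimensional complex representations of $\Q_+$ to the finite free $\cR_\Q$-modules with a semilinear action of $\Q_+$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:constant}, if one of the two matrices is constant then so is the other. The same lemma shows that all further commuting Frobenii and all morphisms are then constant, so the second assertion follows from the first. Let $M$ be the $\ph_p$-module defined by $A$. Then $B$ is an isomorphism $\ph_q^*M\to M$.

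\emph{The pure case.} We may assume that $A=u$ is a unitary loop. By Proposition \ref{prop:hom}, $B^{\pm1}$ is analytic on $S^1$. Consider the connections $\partial+\omega$ on the trivial bundle near $S^1$, where $\partial=t\,d/dt$. Transporting a connection by means of $u$ along the $p$ inverse branches of $\ph_p$ and averaging, we get the affine operator
\[ \omega\longmapsto\Bigl(w\mapsto\frac1{p^2}\sum_{t^p=w}(u^{-1}\omega u+u^{-1}\partial u)(t)\Bigr). \]
For small $\epsilon$ it is a contraction on the bounded holomorphic matrices on $|y|<\epsilon$. So it has a unique fixed germ $\nabla$. This connection is unitary along $S^1$, because the operator preserves unitary connections.

Since $p$ and $q$ are coprime, $t\mapsto t^q$ maps the $p$-th roots of $w$ bijectively to those of $w^q$. Hence $\ph_q^*\nabla$ is the fixed connection of $\ph_q^*M$, and by uniqueness $B$ carries it to $\nabla$. The monodromy of $\nabla$ is thus unitary and conjugate to its $q$-th power, so it has finite order $N$. After the substitution $t\mapsto t^N$ there is a horizontal basis, and in this basis $B$ is constant.

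\emph{The general case.} Let $\mu$ be the largest slope of $M$. If $P,P'$ are pure submodules of slope $\mu$, the quotient of $P\oplus P'$ by the kernel of the map to $M$ has slope at least $\mu$. By Lemma \ref{lem:degree} it is a submodule of $M$ of slope $\mu$, and it is pure because $P\oplus P'$ is polystable. So there is a largest pure submodule $P$ of slope $\mu$. As $\ph_q^*P$ is pure of slope $\mu$, the submodule $P$ is stable under both Frobenii. By the pure case and induction on the rank, we may assume that
\[ A=\begin{pmatrix}1&a\\0&1\end{pmatrix}\begin{pmatrix}A'&0\\0&A''\end{pmatrix},\qquad B=\begin{pmatrix}1&b\\0&1\end{pmatrix}\begin{pmatrix}B'&0\\0&B''\end{pmatrix} \]
with constant diagonal blocks. Put $\alpha(x)=A'xA''^{-1}$ and $\beta(x)=B'xB''^{-1}$. The commutation relation reads
\[ (\alpha\ph_p-1)b=(\beta\ph_q-1)a, \]
and a unipotent change of basis by $f$ adds $(\alpha\ph_p-1)f$ to $a$. Write $a=a_-+a_0+a_+$ according to the sign of the exponents of $t$, and similarly for $b$.

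The series $f=\sum_{k\ge0}(\alpha\ph_p)^ka_+$ converges on $\D$ and removes $a_+$. Next let $\psi(\sum x_jt^j)=\sum x_{pj}t^j$. On the series with negative exponents, whose coefficients decay exponentially, the operator $\alpha-\psi$ has the inverse $\sum_{k\ge0}\alpha^{-k-1}\psi^k$. Since $\psi(\alpha\ph_p-1)=\alpha-\psi$, we can arrange that $\psi a_-=0$. Now $\psi$ commutes with $\ph_q$, by coprimality. Applying $\psi$ to the commutation relation gives $(\alpha-\psi)b_-=0$, so $b_-=0$. Then $a_-=\beta\ph_q(a_-)$, which forces $a_-=0$. Thus $A$ is constant.
\end{proof}

\subsection{A remark on Lyapunov exponents}

Let $A:S^1\to\GL_n(\C)$ be real-analytic. Its Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_n$ over $t\mapsto t^p$, for the Lebesgue measure, are defined by
\[ \lambda_1+\dots+\lambda_r=\lim_{k\to\infty}\frac1k\bigl\lt\log\|{\textstyle\bigwedge^r}A_k\|\bigr\gt_0 . \]
Let $\mu_1\ge\dots\ge\mu_n$ be the slopes of the $\ph$-module $M$ defined by $A$, counted with multiplicity.

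\begin{prop}\label{prop:lyapunov}
For every $r$ we have $\mu_1+\dots+\mu_r\le\lambda_1+\dots+\lambda_r$, with equality for $r=n$.
\end{prop}
\begin{proof}
For $r=n$ both sides are $\deg M$. A filtration of $M$ with pure quotients of non-increasing slopes gives a pure submodule of $\bigwedge^rM$ of slope $\mu_1+\dots+\mu_r$. So it suffices to show that $\mu\le\lambda_1$ whenever $e^\mu fu=A\ph(f)$ with $f\ne0$ and $u$ a unitary loop.

We have $e^{k\mu}f=A_k\,\ph^k(f)\,u_k^{-1}$. For $y_k=p^{-k}y_0$ with $y_0$ small, $\|u_k^{-1}\|$ is bounded on $S_{y_k}$ independently of $k$. Moreover $\lt\log\|f\|\gt_{y_k}$ is bounded below by convexity, and $\lt\log\|\ph^k(f)\|\gt_{y_k}$ does not depend on $k$. Hence for $k=lL$
\[ lL\mu\le\lt\log\|A_k\|\gt_{y_k}+O(1)\le\sum_{j=1}^l\lt\log\|A_L\|\gt_{y_{jL}}+O(1). \]
Letting $l\to\infty$ gives $L\mu\le\lt\log\|A_L\|\gt_0$ for every $L$.
\end{proof}

If $A$ extends to an invertible holomorphic matrix on the closed disk, the limit \eqref{eq:dwork} identifies $M$ with the constant module $A(0)$. The slopes are then the logarithms of the moduli of the eigenvalues of $A(0)$, and Proposition \ref{prop:lyapunov} is the bound given by Herman's subharmonicity method \cite{He}. Thus the slopes extend that bound to every analytic cocycle. The inequality can be strict, as in Example \ref{exa:stable}.

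\appendix
\section{Subharmonic functions and factorization}

We state here the classical results used in the paper.

\begin{prop}\label{prop:classical}
\begin{enumerate}
\item Let $v\not\equiv-\infty$ be subharmonic on an annulus. Then $\lt v\gt_y$, $\max_{S_y}v$ and $\log\lt e^v\gt_y$ are finite convex functions of $y$. The first is affine if $v$ is harmonic.
\item Let $H$ be a real-analytic function on a circle with values in the positive definite matrices. There is a matrix $F$, holomorphic and invertible near the closed disk bounded by the circle, with $F^*F=H$ on the circle.
\item A positive definite matrix kernel on $V\times V$ which is holomorphic in $(\bar s,t)$ has the form $F(s)^*F(t)$, with $F$ holomorphic on $V$ with values in the linear maps from $\C^n$ to a Hilbert space.
\item Every holomorphic vector bundle on a non-compact Riemann surface is trivial.
\end{enumerate}
\end{prop}
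\begin{proof}
Assertion (1) is the three circles theorem of Hadamard, Hardy and Riesz. For (2), the factorization with $F$ smooth and invertible on the closed disk is \cite[Theorem 8.1.1]{PS} applied to $H^{1/2}$ (see also \cite{WM}). The identity $F=(F^*)^{-1}H$ on the circle then extends $F$ across it by reflection. Assertion (3) is the construction of the reproducing kernel Hilbert space in \cite{Ar}, and (4) is \cite[Theorem 30.4]{Fo}.
\end{proof}

\end{document}
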